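\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\N}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of boundary null-controllability]{Boundary null-controllability of the 1d linearized compressible Navier--Stokes system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linearized compressible Navier--Stokes system, boundary null-controllability, Carleman estimate, compactness--uniqueness.}
\subjclass[2020]{76N06, 93B05, 93B07, 93C20.}

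\begin{document}

\begin{abstract}
Bhandari, Chowdhury, Dutta and Kumbhakar proved that one Dirichlet control on the density drives the linearized compressible Navier--Stokes system in $(0,1)$ to rest in any time $T>1$, for initial data in $H^s_{per}(0,1)\times L^2(0,1)$ with $s>\frac12$. Their proof uses spectral asymptotics, a Riesz basis and a parabolic-hyperbolic moments problem. We give a short proof that needs none of these and covers all data in $L^2(0,1)\times L^2(0,1)$.

A change of unknowns splits the adjoint system into a heat equation and a transport equation. When their energies are added with an explicit weight, the unobserved boundary term of the first cancels against that of the second. This gives observability up to a compact remainder, which is removed by an elementary property of a cubic polynomial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

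\subsection{The system under study}
The density $\rho$ and the velocity $u$ of a viscous isentropic gas in one space dimension obey
\[
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+(a\rho^\gamma)_x-\nu u_{xx}=0,
\]
with $a,\nu>0$ and $\gamma\ge1$. Linearization at a constant state $(Q_0,V_0)$ with $Q_0,V_0>0$, followed by a rescaling, leads to
\begin{equation}\label{general}
\rho_t+\rho_x+bu_x=0,\qquad u_t-u_{xx}+u_x+b\rho_x=0,
\end{equation}
where $b$ is the ratio of the speed of sound to $V_0$. As in the work \cite{BCDK} of Bhandari, Chowdhury, Dutta and Kumbhakar, we take $b=1$ and the interval $(0,1)$.

\smallskip
\paragraph{\bf Control on density}
The control $h$ is the density at the inflow end:
\begin{equation}\label{main}
\begin{dcases}
\rho_t+\rho_x+u_x=0 &\text{in }(0,T)\times(0,1),\\
u_t-u_{xx}+u_x+\rho_x=0 &\text{in }(0,T)\times(0,1),\\
\rho(t,0)=h(t),\quad u(t,0)=u(t,1)=0 &\text{for }t\in(0,T),\\
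(\rho,u)(0,\cdot)=(\rho_0,u_0) &\text{in }(0,1).
\end{dcases}
\end{equation}
We write $U=(\rho,u)$ and $U_0=(\rho_0,u_0)$. The \emph{auxiliary system} of \cite{BCDK} is \eqref{main} with $\rho(t,0)=h(t)$ replaced by
\begin{equation}\label{aux}
\rho(t,0)=\rho(t,1)+p(t),
\end{equation}
the control now being $p$.

\subsection{Functional spaces and notations}
The state space is the complex Hilbert space $H=L^2(0,1)\times L^2(0,1)$. The norms of $H$ and of $L^2(0,1)$ are both written $\norm{\cdot}$. The formal adjoint of the operator in \eqref{main} is
\begin{gather*}
A^*(\xi,\eta)=(\xi'+\eta',\ \eta''+\eta'+\xi'),\\
D(A^*)=\big\{(\xi,\eta)\in H^1(0,1)\times H^2(0,1):\ \xi(1)=\eta(0)=\eta(1)=0\big\}.
\end{gather*}
The letter $c$ denotes absolute constants. Constants $C$ may depend on the times $T$ and $\tau$, but never on the data.

\subsection{Main results}

\begin{theorem}[Dirichlet control on density]\label{thm}
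Let $T>1$. For every $U_0\in L^2(0,1)\times L^2(0,1)$ there is $h\in L^2(0,T)$, with $\norm{h}_{L^2(0,T)}\le C\norm{U_0}$, for which the solution of \eqref{main} satisfies $U(T)=0$. If $U_0$ is real, $h$ can be taken real.
\end{theorem}

This contains the main theorem of \cite{BCDK} (Theorem 1.3 there), in which $\rho_0$ is required to lie in the periodic Sobolev space $H^s_{per}(0,1)$ with $s>\frac12$. The two companion results \cite[Corollary 1.4, Theorem 1.5]{BCDK} follow in a few lines.

\begin{corollary}[Approximate controllability]\label{cor-approx}
For $T>1$ and $U_0\in H$, the final states $U(T)$ of \eqref{main}, as $h$ ranges over $L^2(0,T)$, are dense in $H$.
\end{corollary}

\begin{corollary}[The auxiliary system]\label{cor-aux}
For $T>1$ and $U_0\in H$, some $p\in L^2(0,T)$ steers the auxiliary system from $U_0$ to $0$ in time $T$.
\end{corollary}

\subsection{Literature on related controllability results}
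The proof in \cite{BCDK} goes through the auxiliary system. Two branches of eigenvalues are located with Cardano's formulas and Rouch\'e's theorem. The eigenfunctions are then expanded asymptotically, and their traces and negative Sobolev norms are estimated. A theorem of Guo \cite{Guo} gives a Riesz basis, and a theorem of Hansen \cite{Hansen} solves the resulting moments problem.

With fully periodic conditions, Fourier series are available. Chowdhury, Mitra, Ramaswamy and Renardy \cite{CMRR} and Beauchard, Koenig and Le Balc'h \cite{BKL} treat interior controls in that setting. Kumbhakar \cite{Kum} treats one boundary control there, and reaches mean-zero $L^2$ data through the Ingham-type inequality of \cite{BCDK}. As we recall, later revisions of \cite{BCDK} also reach $L^2$ densities by the spectral method, so we claim no priority for the space in Theorem \ref{thm}. Our citations of \cite{BCDK} refer to the version of April 2022.

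Carleman estimates with one weight for a parabolic and a hyperbolic equation were used by Albano and Tataru \cite{AT}, by Ervedoza, Glass, Guerrero and Puel \cite{EGGP}, and by Chaves-Silva, Rosier and Zuazua \cite{CRZ}. For compressible fluids this method gives nonlinear results \cite{EGGP,EGG,ES}, with boundary controls on both the density and the velocity.

The compactness--uniqueness method is classical for exact controllability \cite{BLR,Rosier,DO}. It was adapted to null-controllability by Coron and Nguyen \cite{CN} and by Hu and Olive \cite{HO}, among others, and Olive \cite{Olive} has recently given it a general form. It takes as input an estimate with a compact remainder, which must be proved for the system at hand. We know of no earlier non-spectral proof of such an estimate for \eqref{main}.

\subsection{Our approach and what is new}
We prove an observability inequality directly for the adjoint of \eqref{main}. A Carleman estimate for a heat equation with Dirichlet conditions requires the Neumann trace at one end, and here only the density is observed. But in suitable unknowns $(w,q)$, the trace $w_x(t,1)$ of the heat component is, up to sign, the inflow value of the transported component $q$. It therefore appears in both weighted energies, with opposite signs, and drops out of their sum. This cancellation, and the resulting Propositions \ref{prop-energy} and \ref{prop-compact}, are the new part of the paper.

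The other ideas are borrowed. The unknown $q$ is a linear form of the effective velocity of Bresch and Desjardins \cite{BD}, applied to a time primitive of the adjoint state; see \cite{ES,EGG} for such substitutions in control problems. The computation for $w$ is the usual one of Fursikov and Imanuvilov \cite{FI}. Lemma \ref{lem-eigen} is the counterpart of \cite[Lemma 4.1]{BCDK}. Its proof begins in the same way, with a device of Rosier \cite{Rosier}, and has a shorter ending. In Proposition \ref{prop-obs}, the spaces of limits follow \cite{CN} and the dimension count follows \cite{Rosier}. All these steps are proved in full, using only textbook functional analysis and semigroup theory.

\subsection{Paper organization}
\begin{itemize}
\item[--] Section \ref{sec-wp} fixes the notion of solution. The routine proofs are in Appendix \ref{app}.
\item[--] Section \ref{sec-est} proves observability up to a compact remainder.
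\item[--] Section \ref{sec-eigen} shows that every eigenfunction of $A^*$ is observed.
\item[--] Section \ref{sec-control} removes the remainder and proves the main results.
\item[--] Section \ref{sec-remarks} comments on the scope of the argument.
\end{itemize}

\section{Well-posedness of the system}\label{sec-wp}

After reversal of time, the adjoint system for $V=(\sigma,v)$ is $V'=A^*V$, that is,
\begin{equation}\label{adj}
\begin{dcases}
\sigma_t=\sigma_x+v_x,\qquad v_t=v_{xx}+v_x+\sigma_x &\text{in }(0,\infty)\times(0,1),\\
\sigma(t,1)=v(t,0)=v(t,1)=0 &\text{for }t>0.
\end{dcases}
\end{equation}

\begin{lemma}\label{lem-sg}
The operator $A^*$ is injective and generates a strongly continuous semigroup of contractions $S(t)$ on $H$. Moreover:
\begin{enumerate}
\item[(i)] For $Z$ in a dense subspace $\mathcal D\subset D(A^*)$ of $H$, the solution $V(t)=S(t)Z$ of \eqref{adj} is smooth on $[0,\infty)\times[0,1]$.
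\item[(ii)] For $Z\in D(A^*)$ and $(\sigma,v)(t)=S(t)Z$, the observation $y_Z(t):=\sigma(t,0)$ satisfies $\norm{y_Z}_{L^2(0,\infty)}\le\norm Z$.
\end{enumerate}
\end{lemma}

By (ii), $Z\mapsto y_Z$ extends to a bounded linear map from $H$ to $L^2(0,\infty)$, and
\begin{equation}\label{shift}
y_{S(s)Z}=y_Z(s+\cdot),\qquad s\ge0,\ Z\in H.
\end{equation}
Solutions of the control system are understood by transposition, as usual \cite[Section 2.3]{Coron}.

\begin{definition}
Given $U_0\in H$ and $h\in L^2(0,T)$, a function $U\in C([0,T];H)$ solves \eqref{main} if
\begin{equation}\label{transp}
\ip{U(t)}{Z}=\ip{U_0}{S(t)Z}+\int_0^t h(s)\,\overline{y_Z(t-s)}\,ds,\qquad t\in[0,T],\ Z\in H.
\end{equation}
For the auxiliary system, $h$ is replaced by $p$, and the identity is tested on strong solutions of \eqref{adj} with $\sigma(t,0)=\sigma(t,1)$ in place of $\sigma(t,1)=0$.
\end{definition}

Here \emph{strong} means of class $C^1([0,T];H)\cap C([0,T];H^1\times H^2)$.

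\begin{proposition}\label{prop-wp}
For $U_0\in H$ and $h\in L^2(0,T)$, system \eqref{main} has exactly one solution $U$. It is the limit in $C([0,T];H)$ of strong solutions $(\rho^n,u^n)$ whose traces $\rho^n(\cdot,0)$ and $\rho^n(\cdot,1)$ converge in $L^2(0,T)$. The first limit is $h$, and the second is denoted by $\rho(\cdot,1)$.
\end{proposition}

\section{Estimates for the adjoint system}\label{sec-est}

In this section $V(t)=(\sigma,v)(t)=S(t)Z$ with $Z\in\mathcal D$, and $y=y_Z$.

\subsection{A change of unknowns}
For $Y=(f,g)\in H$, let $WY$ be the solution $\eta$ of
\[
\eta''=g-f,\qquad \eta(0)=\eta(1)=0.
\]
The operator $W$ is bounded from $H$ to $H^2(0,1)$, hence compact from $H$ to $C^1([0,1])$.

\begin{lemma}\label{lem-change}
Set $w(t)=WV(t)$ and $q=\sigma-w-w_x$. Then $w_t=v$, and
\begin{gather}
w_t-w_{xx}=q+w+w_x,\qquad w(t,0)=w(t,1)=0,\label{heat}\\
q_t-q_x+q=-w,\label{transport}\\
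q(t,1)=-w_x(t,1),\qquad q(t,0)=y(t)-w_x(t,0).\label{bc}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{adj}, $(w_t)_{xx}=v_t-\sigma_t=v_{xx}$. Both $w_t$ and $v$ vanish at $x=0,1$, so $w_t=v$. Hence $w_t-w_{xx}=\sigma$, which is \eqref{heat}. Next,
\[
q_t-q_x=(\sigma_t-\sigma_x-v_x)-(w_t-w_{xx})+w_x=-\sigma+w_x=-q-w.
\]
Finally, \eqref{bc} restates $\sigma(t,1)=0$ and $\sigma(t,0)=y(t)$.
\end{proof}

\subsection{A weighted energy}

\begin{proposition}\label{prop-energy}
There is $\tau_0\in(0,1]$ such that, for every $\tau\in(0,\tau_0]$,
\begin{equation}\label{short}
\norm{V(\tau)}^2\le C\big(\norm{y}_{L^2(0,\tau)}^2+\norm{q(\tau)}^2+\norm{w(\tau)}^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Treating real and imaginary parts separately, we may assume that $V$ is real. For $0<t\le1$ and $0\le x\le 1$, put
\[
\varphi=\frac{(1+x)^2-5}{t},\qquad
\psi=\varphi_t+\varphi_x^2=\frac{5+3(1+x)^2}{t^2},\qquad
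z=e^{\varphi}w,\qquad r=e^{\varphi}q.
\]
Then $\varphi\le-1/t$, and
\begin{equation}\label{weight}
\varphi_t\ge\frac1{t^2},\qquad \varphi_x=\frac{2(1+x)}{t},\qquad \varphi_{xx}=\frac2t,\qquad
\psi_t+2\varphi_x\psi_x=\frac{18(1+x)^2-10}{t^3}\ge\frac8{t^3}.
\end{equation}
Integrals without limits are over $x\in(0,1)$, at fixed $t$.

\smallskip
\textbf{Step 1.} \emph{The parabolic part.}
Multiplied by $e^\varphi$, equation \eqref{heat} becomes
\begin{equation}\label{conj}
M_1+M_2=e^\varphi\sigma=r+z_x+(1-\varphi_x)z,
\end{equation}
where $M_1=z_t+2\varphi_xz_x+\varphi_{xx}z$ and $M_2=-z_{xx}-\psi z$. Since $z$ vanishes at $x=0,1$ and $\varphi_{xxx}=0$, integration by parts gives
\begin{align*}
-2\int M_1z_{xx}&=\frac{d}{dt}\int z_x^2+4\int\varphi_{xx}z_x^2-2\big[\varphi_xz_x^2\big]_{x=0}^{x=1},\\
-2\int M_1\psi z&=-\frac{d}{dt}\int\psi z^2+\int(\psi_t+2\varphi_x\psi_x)z^2.
\end{align*}
The left-hand sides add up to $2\int M_1M_2\le\norm{M_1+M_2}^2-\norm{M_1}^2$. Using \eqref{weight}, and bounding $M_1+M_2$ by \eqref{conj}, we obtain
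\begin{multline}\label{step1}
\frac{d}{dt}\int(\psi z^2-z_x^2)\ge\norm{M_1}^2+\Big(\frac8t-c\Big)\norm{z_x}^2+\Big(\frac8{t^3}-\frac{c}{t^2}\Big)\norm z^2-c\norm r^2\\
-\frac8t\,z_x(t,1)^2+\frac4t\,z_x(t,0)^2.
\end{multline}

\textbf{Step 2.} \emph{The hyperbolic part.}
By \eqref{transport}, $r_t=r_x+(\varphi_t-\varphi_x-1)r-z$. We multiply this by $2\mu r$, where $\mu=(2+6x)/t$ is chosen to match the boundary terms of \eqref{step1}:
\[
\frac{d}{dt}\int\mu r^2=\big[\mu r^2\big]_{x=0}^{x=1}+\int\big(2\mu\varphi_t+\mu_t-\mu_x-2\mu(\varphi_x+1)\big)r^2-2\int\mu rz.
\]
Here $2\mu\varphi_t\ge4/t^3$, while all other coefficients under the integrals on the right are $O(t^{-2})$. Thus
\begin{equation}\label{step2}
\frac{d}{dt}\int\mu r^2\ge\Big(\frac4{t^3}-\frac{c}{t^2}\Big)\norm r^2-\frac{c}{t^2}\norm z^2+\frac8t\,r(t,1)^2-\frac2t\,r(t,0)^2.
\end{equation}

\textbf{Step 3.} \emph{The sum.}
At $x=0,1$ we have $z_x=e^\varphi w_x$, so \eqref{bc} reads
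\[
r(t,1)=-z_x(t,1),\qquad r(t,0)=e^{-4/t}y(t)-z_x(t,0).
\]
Add \eqref{step1} and \eqref{step2}. The terms at $x=1$ cancel, and those at $x=0$ satisfy
\[
\frac4t\,z_x(t,0)^2-\frac2t\,r(t,0)^2\ge-\frac4t\,e^{-8/t}y(t)^2\ge-y(t)^2.
\]
The terms containing $c$ are absorbed when $t\le\tau_0$, for a small absolute constant $\tau_0$. Hence $E(t)=\int(\mu r^2+\psi z^2-z_x^2)$ satisfies
\[
E'(t)+y(t)^2\ge F(t):=\norm{M_1}^2+\norm{z_x}^2+\norm z^2+\norm r^2,\qquad 0<t\le\tau_0.
\]
Since $\varphi\le-1/t$, we have $E(t)\to0$ as $t\to0$. Integrating over $(0,\tau)$ and discarding the negative term of $E(\tau)$ gives
\begin{equation}\label{integrated}
\int_0^\tau F(t)\,dt\le\norm y_{L^2(0,\tau)}^2+C\big(\norm{q(\tau)}^2+\norm{w(\tau)}^2\big).
\end{equation}
Finally, $e^\varphi\sigma$ is given by \eqref{conj}, and
\[
e^\varphi v=e^\varphi w_t=M_1-2\varphi_xz_x-(\varphi_{xx}+\varphi_t)z.
\]
As the semigroup is contractive, it follows that $\norm{V(\tau)}^2\le\norm{V(t)}^2\le CF(t)$ for $\tau/2\le t\le\tau$. Together with \eqref{integrated}, this proves \eqref{short}.
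\end{proof}

\subsection{Observability up to a compact remainder}
Define a continuous seminorm on $H$ by
\[
R(Y)=\norm{WY}_{C^1}+\Big(\int_0^1\norm{WS(s)Y}_{C^1}^2\,ds\Big)^{1/2}.
\]
By the compactness of $W$ and dominated convergence,
\begin{equation}\label{weak}
Y_n\rightharpoonup0\ \text{ weakly in }H\quad\Longrightarrow\quad R(Y_n)\to0.
\end{equation}

\begin{proposition}\label{prop-compact}
For every $\tau\in(0,\tau_0]$,
\begin{equation}\label{relaxed}
\norm{S(\tau)Z}\le C\big(\norm{y_Z}_{L^2(0,1+\tau)}+R(S(\tau)Z)\big),\qquad Z\in H.
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $Z\in\mathcal D$. Equation \eqref{transport} says that
\[
\frac{d}{ds}\big[e^sq(\tau+s,x-s)\big]=-e^sw(\tau+s,x-s).
\]
Integrating over $0<s<x$ and using \eqref{bc}, we find
\[
q(\tau,x)=e^x\big(y(\tau+x)-w_x(\tau+x,0)\big)+\int_0^xe^sw(\tau+s,x-s)\,ds.
\]
Since $w(\tau+s)=WS(s)V(\tau)$, this gives $\norm{q(\tau)}\le e\norm y_{L^2(\tau,1+\tau)}+2eR(V(\tau))$. Also $\norm{w(\tau)}\le R(V(\tau))$. Insert these two bounds in \eqref{short}.
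\end{proof}

\section{Non-vanishing of the observation terms}\label{sec-eigen}

\begin{lemma}\label{lem-eigen}
Every eigenfunction $\Phi=(\xi,\eta)$ of $A^*$ satisfies $\xi(0)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $A^*\Phi=\lambda\Phi$ with $\Phi\ne0$ and $\xi(0)=0$. As $A^*$ is injective, $\lambda\neq0$. Subtracting the two equations gives $\xi=\eta-\eta''/\lambda$. Substituting this in $\xi'+\eta'=\lambda\xi$, we get
\[
P\Big(\frac{d}{dx}\Big)\eta=0,\qquad P(m)=m^3-\lambda m^2-2\lambda m+\lambda^2,
\]
with $\eta=\eta''=0$ at $x=0,1$. Moreover $\eta'(1)\ne0$, for otherwise $\eta$, and then $\xi$, would vanish identically. Multiplying by $e^{-mx}$ and integrating by parts yields
\[
P(m)\int_0^1\eta(x)e^{-mx}\,dx=(m-\lambda)\big(\eta'(0)-\eta'(1)e^{-m}\big),\qquad m\in\mathbb C.
\]
The integral is an entire function of $m$, and $P(\lambda)=-\lambda^2\ne0$. So the roots $m_1,m_2,m_3$ of $P$, counted with multiplicity, are zeros of the last factor. These zeros are simple and differ by multiples of $2\pi i$. Hence $m_j-m_k\in2\pi i\mathbb Z\setminus\{0\}$ for $j\ne k$.

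From $\sum_j m_j=\lambda$ and $\sum_{j<k}m_jm_k=-2\lambda$ we obtain
\[
(\lambda+3)^2=9+\frac12\sum_{j<k}(m_j-m_k)^2,
\]
and the right-hand side is real and at most $9-6\pi^2<-5$. Thus $\lambda=-3+i\omega$ with $\omega$ real and $\omega^2>5$. The three roots have a common real part, which must be $\frac13\Re\lambda=-1$. Therefore $P(-1)=\prod_j(-1-m_j)$ has real part zero. But $P(-1)=\lambda^2+\lambda-1$ has real part $5-\omega^2<0$, a contradiction.
\end{proof}

\section{Null-controllability by compactness and uniqueness}\label{sec-control}

\subsection{The observability inequality}
The remainder in \eqref{relaxed} is compact with respect to $S(\tau)Z$, the very state being estimated. This is what allows us to remove it.

\begin{proposition}\label{prop-obs}
Let $\tau\in(0,\tau_0]$ and $T>1+\tau$. Then
\begin{equation}\label{obs}
\norm{S(\tau)Z}\le C\norm{y_Z}_{L^2(0,T)},\qquad Z\in H.
\end{equation}
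\end{proposition}

\begin{proof}
For $\theta\in[1+\tau,T]$, let $\N_\theta$ be the set of $Y\in H$ for which there are $Z_n\in H$ with
\begin{equation}\label{limits}
S(\tau)Z_n\to Y\ \text{ in }H,\qquad y_{Z_n}\to0\ \text{ in }L^2(0,\theta).
\end{equation}
These are linear subspaces, and they decrease as $\theta$ increases. By \eqref{relaxed}, $\norm Y\le CR(Y)$ on $\N_\theta$. In view of \eqref{weak}, $\N_\theta$ contains no infinite orthonormal sequence, so it is finite-dimensional.

Suppose that \eqref{obs} fails. Then there are $Z_n$ with $\norm{S(\tau)Z_n}=1$ and $y_{Z_n}\to0$ in $L^2(0,T)$, and we may assume that $S(\tau)Z_n\rightharpoonup Y$. By \eqref{weak}, $R(S(\tau)Z_n-Y)\to0$. Applying \eqref{relaxed} to $Z_n-Z_k$ shows that $S(\tau)Z_n$ is a Cauchy sequence. Hence $Y\in\N_T$ and $\norm Y=1$, so all the spaces $\N_\theta$ are nonzero.

These spaces are nested and their dimensions take finitely many values. Two of them therefore coincide, say $\N_{\theta}=\N_{\theta+\delta}=:\N$ with $\delta>0$. For $0\le s\le\delta$, replacing $Z_n$ by $S(s)Z_n$ in \eqref{limits} and using \eqref{shift} gives $S(s)\N_{\theta+\delta}\subset\N_\theta$. So the semigroup leaves $\N$ invariant, and acts on it as a matrix exponential. Consequently there are $\lambda\in\mathbb C$ and a nonzero $\Phi=(\xi,\eta)\in\N$ with $S(t)\Phi=e^{\lambda t}\Phi$ for all $t\geq0$. This $\Phi$ is an eigenfunction of $A^*$, and $y_\Phi(t)=e^{\lambda t}\xi(0)$.

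Now take $Z_n$ as in \eqref{limits} with $Y=\Phi$. By \eqref{shift}, $y_\Phi=\lim_n y_{Z_n}(\tau+\cdot)=0$ in $L^2(0,1)$. Thus $\xi(0)=0$, contrary to Lemma \ref{lem-eigen}.
\end{proof}

\subsection{Proof of the null-controllability results}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
Choose $\tau\in(0,\tau_0]$ with $1+\tau<T$. By \eqref{obs},
\[
\norm{S(T)Z}\le\norm{S(\tau)Z}\le C\norm{y_Z}_{L^2(0,T)},\qquad Z\in H.
\]
Hence $y_Z(T-\cdot)\mapsto-\ip{U_0}{S(T)Z}$ is a well-defined antilinear form on a subspace of $L^2(0,T)$, of norm at most $C\norm{U_0}$. The Riesz theorem gives $h\in L^2(0,T)$ with $\norm h_{L^2(0,T)}\le C\norm{U_0}$ and
\[
\int_0^Th(s)\,\overline{y_Z(T-s)}\,ds=-\ip{U_0}{S(T)Z},\qquad Z\in H.
\]
By \eqref{transp}, this means $U(T)=0$. The system has real coefficients, so for real $U_0$ the control $\Re h$ works as well.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor-aux}]
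Take $h$ and $U$ from Theorem \ref{thm}, and set $p=h-\rho(\cdot,1)\in L^2(0,T)$. The strong solutions of Proposition \ref{prop-wp} satisfy \eqref{aux} with $p^n=\rho^n(\cdot,0)-\rho^n(\cdot,1)$. By Green's formula \eqref{green} they satisfy the transposition identity of the auxiliary system. Since $p^n\to p$ in $L^2(0,T)$, the identity passes to the limit. So $U$ solves the auxiliary system with control $p$, and $U(T)=0$.
\end{proof}

\subsection{Approximate controllability}

\begin{proof}[\bf Proof of Corollary \ref{cor-approx}]
By linearity we may assume $U_0=0$. If $Z$ is orthogonal to all final states, then $y_Z=0$ on $(0,T)$ by \eqref{transp}. Inequality \eqref{obs} gives $S(\tau)Z=0$ for every small $\tau>0$, and letting $\tau\to0$ gives $Z=0$.
\end{proof}

\section{Further remarks and conclusion}\label{sec-remarks}

The parabolic component is estimated during an arbitrarily short time $\tau$. The condition $T>1$ comes only from Proposition \ref{prop-compact}, where $q(\tau,\cdot)$ is carried to the observed end at unit speed. We close with two comments.

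\begin{itemize}
\item \textbf{The algebraic step reflects a real obstruction.} For \eqref{general} on an interval $(0,L)$, the adjoint eigenvalue equations form a first-order system in $(\xi,\eta,\eta')$ with characteristic polynomial
\[
m^3+(1-b^2-\lambda)m^2-2\lambda m+\lambda^2.
\]
For $b^2=\frac7{16}$ and $\lambda=-\frac9{16}$, its roots are $-\frac38$ and $-\frac38\pm\frac{3\sqrt5}{8}i$. If $L=\frac{16\pi}{3\sqrt5}$, translation by $L$ multiplies every solution by $e^{-3L/8}$. The solution with $(\xi,\eta,\eta')(0)=(0,0,1)$ is then an unobserved eigenfunction, and null-controllability fails for every $T$. Any proof of Theorem \ref{thm} must therefore use the values of the parameters, as Lemma \ref{lem-eigen} does.

\smallskip
\item \textbf{What the argument does not give.} The constant in \eqref{obs} is not explicit. The Riesz basis, the Ingham-type inequality and the partial result for a control on the velocity in \cite{BCDK} are separate results, which we neither use nor reprove.
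\end{itemize}

\appendix
\section{Proofs of the well-posedness statements}\label{app}

We use three standard facts about an operator $G$ on a Hilbert space; see \cite[Chapter 1, Theorems 4.3 and 2.7; Chapter 4, Corollary 2.5]{Pazy}.
\begin{enumerate}
\item[(a)] If $G$ is densely defined and dissipative, and $\lambda-G$ is onto for some $\lambda>0$, then $G$ generates a strongly continuous semigroup of contractions.
\item[(b)] If $G$ is a generator, then $\bigcap_kD(G^k)$ is dense.
\item[(c)] If $G$ is a generator, $Y_0\in D(G)$ and $f$ is $C^1$ in time, then $Y'=GY+f$, $Y(0)=Y_0$, has a solution that is $C^1$ in time and continuous with values in $D(G)$.
\end{enumerate}

\begin{proof}[\bf Proof of Lemma \ref{lem-sg}]
For $\Phi=(\xi,\eta)\in D(A^*)$,
\begin{equation}\label{diss}
2\Re\ip{A^*\Phi}{\Phi}=\big[|\xi+\eta|^2\big]_0^1-2\norm{\eta'}^2=-|\xi(0)|^2-2\norm{\eta'}^2.
\end{equation}
The equation $A^*\Phi=(f,g)$ has the unique solution
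\[
\eta=W(f,g),\qquad \xi(x)=-\eta(x)-\int_x^1f.
\]
So the resolvent set of $A^*$ contains $0$, and hence all small $\lambda>0$, and (a) applies. The same formula shows by induction that $D((A^*)^k)$ embeds continuously in $H^k\times H^k$. By (b), assertion (i) holds with $\mathcal D=\bigcap_kD((A^*)^k)$. Finally, \eqref{diss} gives $\frac{d}{dt}\norm{S(t)Z}^2\le-|y_Z(t)|^2$ for $Z\in D(A^*)$, which proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop-wp}]
Uniqueness is immediate from \eqref{transp}. The reflection $x\mapsto1-x$ turns $A^*$ into the operator $A$ of \eqref{main} with $h=0$, so $A$ is a generator too. Let first $U_0\in C_c^\infty(0,1)^2$ and $h\in C_c^\infty(0,T)$. Solve $Y'=AY-(h',0)$, $Y(0)=U_0$, by (c). Then $U=Y+(h,0)$ is a strong solution of \eqref{main}.

If $V=(\sigma,v)$ is a strong solution of the two equations in \eqref{adj} with $v=0$ at $x=0,1$, integration by parts gives
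\begin{equation}\label{green}
\frac{d}{ds}\ip{U(s)}{V(t-s)}=\rho(s,0)\,\overline{\sigma(t-s,0)}-\rho(s,1)\,\overline{\sigma(t-s,1)}.
\end{equation}
This proves \eqref{transp} for $Z\in D(A^*)$, and so for all $Z\in H$. The computation \eqref{diss}, applied to $U$, gives
\[
\norm{U(t)}^2+2\int_0^t\norm{u_x(s)}^2\,ds+\int_0^t|\rho(s,1)|^2\,ds=\norm{U_0}^2+\int_0^t|h(s)|^2\,ds.
\]
Now approximate arbitrary data in $H\times L^2(0,T)$ by smooth compactly supported data. Applied to differences, the last identity shows that the solutions converge in $C([0,T];H)$ and that their traces at $x=1$ converge in $L^2(0,T)$. Identity \eqref{transp} passes to the limit.
\end{proof}

\end{document}
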